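\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\nto}{\not\longrightarrow}

\title{The ordinal $\omega^4$ and the Erd\H os--Milner bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Nosal proved in 1979 that the Erd\H os--Milner bound gives the exact value of the ordinal Ramsey number
  $R(\omega^m,k)$ for all finite $m\ge5$. The case $m=4$ was left open.
  We prove that for $m=4$ the bound is not exact: $\omega^{12}\longrightarrow(\omega^4,9)^2$, and
  $R(\omega^4,k)=\omega^{(\gamma+o(1))\log_2k}$ for a constant $\gamma$ with $2\le\gamma<3$.

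  \bigskip
  \noindent\textbf{AMS Subj.\ Classification (2020): 03E02, 05D10}
\end{abstract}

\section{Introduction}

For ordinals $\alpha$, $\beta$ and an integer $k$, the relation $\beta\longrightarrow(\alpha,k)^2$ says that
whenever the pairs from $\beta$ are colored blue and red, there is a blue set of order type $\alpha$ or a red set of size $k$.
The least such $\beta$ is the \emph{ordinal Ramsey number} $R(\alpha,k)$.
Ramsey's Theorem gives $R(\omega,k)=\omega$ for $k\ge2$. Specker~\cite{specker} showed that
$R(\omega^2,k)=\omega^2$, but that $\omega^3\nto(\omega^3,3)^2$.
For higher finite powers of $\omega$ the standard upper bound is the following.

\begin{THM}[Erd\H os and Milner \cite{EM}]\label{thm.EM}
  $R(\omega^m,k)\le\omega^{1+(m-1)\lceil\log_2k\rceil}$ for all finite $m,k\ge2$.
\end{THM}

\noindent
Nosal then computed these numbers for all the remaining exponents but one.

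\begin{THM}[Nosal \cite{nosal74,nosal79}]\label{thm.nosal}
  Let $2\le k<\omega$. Then $R(\omega^3,k)=\omega^{2+\lceil\log_2k\rceil}$, and
  $R(\omega^m,k)=\omega^{1+(m-1)\lceil\log_2k\rceil}$ for $5\le m<\omega$.
\end{THM}

For the missing exponent, the survey of Hajnal and Larson~\cite{HL} reports two results:
$\omega^6\nto(\omega^4,3)^2$, from Nosal's thesis, and $\omega^9\nto(\omega^4,5)^2$, an unpublished result of Darby.
Together they say that the formula
\begin{equation}\label{eq.formula}
  R(\omega^4,k)=\omega^{1+3\lceil\log_2k\rceil}
\end{equation}
holds for $2\le k\le8$. So all the known values suggest that the second part of Theorem~\ref{thm.nosal} extends to $m=4$.

In this paper we show that it does not. Formula~\eqref{eq.formula} fails at $k=9$, and it is wrong even asymptotically.
Our main result is

\bigskip\noindent
\textbf{Theorem} (Theorem~\ref{thm.MAIN})\textbf{.} {\slshape

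  $(a)$ $\omega^{3\ell+3}\longrightarrow(\omega^4,9\cdot2^{\ell-3})^2$ for all $3\le\ell<\omega$.
  In particular, $\omega^{12}\longrightarrow(\omega^4,9)^2$.

  $(b)$ There is a real number $\gamma$ with $2\le\gamma<3$ such that $R(\omega^4,k)=\omega^{e(k)}$, where
  $e(k)=(\gamma+o(1))\log_2k$. In particular, \eqref{eq.formula} holds for only finitely many $k$.}

\bigskip

This settles whether the Erd\H os--Milner bound is exact for $\omega^4$. It does not give every value of $R(\omega^4,k)$,
and we do not determine $\gamma$. The proof uses no result about partitions other than Ramsey's Theorem.

In Section~\ref{sec.prelim} we define the type of a pair. In Section~\ref{sec.types} we turn the partition relation into a
finite problem about families of types. Sections~\ref{sec.two} and~\ref{sec.replace} bound the solution of this problem
from above and from below. Section~\ref{sec.triangles} contains the heart of the argument, and
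in Section~\ref{sec.main} we prove the main result.

Our starting point is the method by which Ma\v sulovi\'c and \v Sobot~\cite{MS} bound big Ramsey degrees in finite powers of an ordinal.
They view a finite subset of $\omega^n$ as a labelled tree, separate its type from its values, and apply Ramsey's Theorem to the
values, one type at a time. For pairs, such reductions to types are classical: see Specker~\cite{specker},
Haddad and Sabbagh~\cite{HS} and Williams~\cite{williams}. Exact counts of types can be found in~\cite{BGHR}.
We claim no novelty for the reduction in Theorem~\ref{thm.reduction}, for the doubling inequality~\eqref{eq.double},
which is the Erd\H os--Milner bound in this setting, or for the coloring in Section~\ref{sec.two}, which is of the kind used by
Specker and Nosal.

Big Ramsey degrees depend on how many types there are, whereas we need to know how the types fit together.
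If there is no blue copy of $\omega^4$, then every set of four coordinates carries a red type, and only nine types can play this role.
Replacing branches of the tree by red cliques shows that on certain sets of coordinates eight of the nine are too costly.
The ninth has to be red on all these sets, and this makes some other replacements very efficient.
A short pigeonhole argument then produces a red triangle, which grows into a clique larger than Theorem~\ref{thm.EM} provides.

In Section~\ref{sec.conclusion} we combine our results with Darby's to obtain $R(\omega^4,9)=\omega^{12}$.

\section{Preliminaries}\label{sec.prelim}

Fix an integer $n\ge1$. A \emph{tuple} is a strictly increasing sequence $x=(x_0,\ldots,x_{n-1})$ of rationals, and $i$ is the
\emph{index} of the entry $x_i$. Tuples are ordered lexicographically.
The set $W_n$ of tuples with entries in $\omega$ has order type $\omega^n$.

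Let $x<y$ be tuples. Their \emph{split} is the least $d$ with $x_d\ne y_d$. The pair is \emph{clean} if $x$ and $y$ have no
common entries other than the first $d$. An integer $p$ with $d<p<n$ is a \emph{cut of $x$} in this pair if some entry of $y$ lies
between $x_{p-1}$ and $x_p$. Cuts of $y$ are defined in the same way. The \emph{type} of a clean pair is
$$
  (d;\,p_1,p_2,\ldots\mid q_1,q_2,\ldots),
$$
where $p_1<p_2<\cdots$ are the cuts of $x$ and $q_1<q_2<\cdots$ are the cuts of $y$.
Its \emph{support} is the set consisting of $d$ and all the cuts.

If we list the entries in increasing order, then after the $d$ common entries they come in alternating \emph{runs}:
$x$ until it has $p_1$ entries, $y$ until it has $q_1$ entries, $x$ until it has $p_2$ entries, and so on.
Thus the type determines the relative order of all the entries. Moreover, $x$ has as many cuts as $y$, or one more.

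We describe tuples without common entries by words, in which $x^p$ means
``list further entries of $x$ until it has $p$ of them.''

\begin{EX}
  The word $x^2y^1x^3y^3x^ny^n$ describes a pair of type $(0;2,3\mid1,3)$. For $n=4$ such a pair is
  $x=(0,1,3,6)$, $y=(2,4,5,7)$. To read off the type of a pair from a word in three letters, delete the third letter
  and keep the last term of each run.
\end{EX}

Let $\calR$ be a family of types. A \emph{clique} of $\calR$ is a finite set of tuples in which every pair is clean and has
its type in $\calR$. A \emph{triangle} is a clique of size 3.
We say that $\calR$ is \emph{covering} if every 4-element subset of $\{0,\ldots,n-1\}$ contains the support of a member of $\calR$.
A covering family is \emph{admissible} if the sizes of its cliques are bounded.

Finally, let $F(n)$ be the largest $k$ such that $\omega^n\longrightarrow(\omega^4,k)^2$.
Thus $F(n)=1$ for $n\le3$, and we shall see that $F(n)$ is always finite. For $k\ge2$ we have
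\begin{equation}\label{eq.e}
  R(\omega^4,k)=\omega^{e(k)},\qquad\text{where } e(k)=\min\{n:F(n)\ge k\}.
\end{equation}
Indeed, a smaller ordinal is contained in a finite sum of copies of $\omega^{e(k)-1}$. Give each copy a coloring with no blue $\omega^4$
and no red $k$-set, and color the remaining pairs blue. A set of order type $\omega^4$ meets one of the copies in a set of order type $\omega^4$,
so it is not blue.

\section{Reducing to types}\label{sec.types}

\begin{LEM}\label{lem.tree}
  Let $X$ be a set of sequences of natural numbers of length $n$ whose lexicographic order type is at least $\omega^m$.
  Then there are a nonempty $Y\subseteq X$ and an $m$-element set $I\subseteq\{0,\ldots,n-1\}$ such that, for all $y\in Y$ and $i\in I$,
  the members of $Y$ extending $(y_0,\ldots,y_{i-1})$ take infinitely many values at index $i$.
\end{LEM}
\begin{proof}
  The case $m=0$ is trivial, and it includes the case $n=0$. We proceed by induction on $n$.
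  Let $X_v$ consist of the members of $X$ that begin with $v$. If some $X_v$ has order type at least $\omega^m$, apply the induction
  hypothesis to it. Otherwise infinitely many $X_v$ have order type at least $\omega^{m-1}$. Apply the induction hypothesis to each of these,
  keep infinitely many that yield the same set of indices, and add $0$ to this set.
\end{proof}

\begin{THM}\label{thm.reduction}
  $\omega^n\nto(\omega^4,k)^2$ if and only if some covering family has no clique of size $k$.
\end{THM}
\begin{proof}
  Take a coloring of the pairs from $W_n$ with no blue $\omega^4$ and no red $k$-set.
  The pairs of a given type with split $d$ correspond bijectively to their sets of entries, which are the $(2n-d)$-element subsets of $\omega$.
  Applying Ramsey's Theorem once for each type, we get an infinite $H\subseteq\omega$ such that the color of a clean pair with entries
  in $H$ depends only on its type. Let $\calR$ be the family of red types.
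  Every clique can be moved into $H$ by an increasing map, so there is no clique of size $k$.

  To see that $\calR$ is covering, take $I=\{c_1<c_2<c_3<c_4\}$ and put $c_0=0$, $c_5=n$.
  Enumerate the sequences of natural numbers of length at most 4 so that each comes after its initial segments, and so that
  sequences differing only in the last term come in lexicographic order. Going through this enumeration, assign to each
  sequence of length $j$ the next $c_{j+1}-c_j$ elements of $H$. For a sequence of length 4, the blocks assigned to its
  initial segments, itself included, form a tuple. These tuples form a set of order type $\omega^4$ in which every pair is clean
  and has its support in $I$. Some pair in this set is red, as required.

  Conversely, let $\calR$ be covering and without cliques of size $k$. Color a pair from $W_n$ red if it is clean and has its type in $\calR$,
  and blue otherwise. There is no red $k$-set. Given $X\subseteq W_n$ of order type $\omega^4$, take $Y$ and $I$ from Lemma~\ref{lem.tree},
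  and a type in $\calR$ with support in $I$. We can build a pair of this type in $Y$ run by run: each run starts at an index in $I$,
  so its first entry can be chosen above all the entries chosen before. Hence $X$ is not blue.
\end{proof}

Call a type \emph{monotone} if its cuts satisfy $p_1\le q_1\le p_2\le q_2\le\cdots$.

\begin{LEM}\label{lem.monotone}
  An admissible family contains no monotone type.
\end{LEM}
\begin{proof}
  Let $r_1\le\cdots\le r_m$ be the sequence $p_1,q_1,p_2,\ldots$ of a monotone type with split $d$, and put $r_0=d$, $r_{m+1}=n$.
  We build $k$ tuples with $d$ common entries in rounds $j=0,\ldots,m$. In round $j$ the tuples take turns, and each is extended
  from $r_j$ to $r_{j+1}$ entries. They go in the order $1,\ldots,k$ if $j$ is even, and in the reverse order if $j$ is odd.
  Every pair has the given type, and $k$ is arbitrary.
\end{proof}

\begin{LEM}\label{lem.nine}
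  Let $\calR$ be admissible and let $d<a<b<c<n$. Then $\calR$ contains one of the following nine types:
  $$
  \begin{array}{c}
    (d;b\mid a),\qquad (d;c\mid a),\qquad (d;c\mid b),\qquad (a;c\mid b),\\[3pt]
    (d;b,c\mid a),\qquad (d;a,b\mid c),\\[3pt]
    A(d,a,b,c)=(d;a,c\mid a,b),\\[3pt]
    B(d,a,b,c)=(d;b,c\mid a,b),\\[3pt]
    C(d,a,b,c)=(d;b,c\mid a,c).
  \end{array}
  $$
  In each of them except $C(d,a,b,c)$, one of the two tuples has all its cuts in $\{a,b\}$.
\end{LEM}
\begin{proof}
  By Lemma~\ref{lem.monotone} it suffices to list the non-monotone types with support in $\{d,a,b,c\}$.
  If at most two numbers occur as cuts, the type is monotone unless it has the form $(e;v\mid u)$ with $u<v$. This gives the first row.
  If $a$, $b$ and $c$ all occur as cuts, then the split is $d$. The types in which the first tuple has three cuts are monotone, and so are
  $(d;a,c\mid b)$, $(d;a,b\mid a,c)$, $(d;a,b\mid b,c)$ and $(d;a,c\mid b,c)$. The remaining five types are listed above.
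  The last claim follows by inspection.
\end{proof}

\noindent
One case of the exceptional type will occur often, so for $c\ge e+3$ we put
$$
  E(e,c)=C(e,e+1,e+2,c)=(e;\,e+2,c\mid e+1,c).
$$

\section{Adding two coordinates}\label{sec.two}

\begin{THM}\label{thm.two}
  $F(n+2)\le2F(n)$ for all $n\ge1$.
\end{THM}
\begin{proof}
  By induction we may assume that $F(n)$ is finite. Take a covering family for tuples of length $n$ whose cliques have size at most $F(n)$,
  and increase all its splits and cuts by 2. Put $N=n+2$ and add all the types $B(d,a,b,c)$ with $d\le1$ and $c<N$.
  The result is covering for tuples of length $N$. At most $F(n)$ members of a clique can share their first two entries.
  So it suffices to show that there is no triangle all of whose splits are at most 1.

  Let $x(\theta)$ be the number of entries of $x$ below $\theta$. If $x<y$ have type $B(d,a,b,c)$, then:
  \begin{enumerate}
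  \item[(1)] $x(y_d)=b=y(x_{N-1})$ and $x_{N-1}<y_{N-1}$;
  \item[(2)] $y(\theta)\le x(\theta)$ for all $\theta$, and equality is possible only if the common value is at most $d$ or equal to $N$.
  \end{enumerate}
  Suppose that $x<y<z$ is a triangle with splits at most 1. Let $b_1$, $b_2$, $b_3$ be the values of the parameter $b$ for the pairs
  $xy$, $yz$, $xz$. They all lie in $[2,N)$. Let $d$ be the split of $xz$. It is also the split of $xy$ or of $yz$.

  If $xy$ has split $d$, then $b_1=x(y_d)\le x(z_d)=b_3$. For $\theta=x_{N-1}$ we have $y(\theta)=b_1$ and $z(\theta)=b_3$,
  which contradicts (2) for $yz$.
  If $yz$ has split $d$, then $b_3=z(x_{N-1})\le z(y_{N-1})=b_2$. For $\theta=z_d$ we have $x(\theta)=b_3$ and $y(\theta)=b_2$,
  which contradicts (2) for $xy$.
\end{proof}

So $F(n)$ is finite and, by Theorem~\ref{thm.reduction}, it is the least clique number of an admissible family for tuples of length $n$.

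\section{Replacing a tuple by a clique}\label{sec.replace}

In this section and the next, $\calR$ is an admissible family. For $e<n$ we say that a clique \emph{lies above $e$} if
all its splits are at least $e$. Let $f(e)$ be the largest size of such a clique. The function $f$ is positive and non-increasing.
The types in $\calR$ with split at least $e$, shifted down by $e$, form an admissible family for tuples of length $n-e$.
Hence $f(e)\ge F(n-e)$, and every statement that we prove at level $0$ can be shifted to level $e$.

A clique is \emph{$c$-balanced} if all its entries of index less than $c$ precede all its entries of index at least $c$.
Every clique above $c$ is $c$-balanced, and so is every pair of type $E(e,c)$.

\begin{LEM}\label{lem.replace}
  Let $x$ be a member of a clique $K$ and let $e\le c<n$. Assume that in each pair from $K$ containing $x$ the split is at most $e$,
  and each cut of $x$ is at most $e$ or equal to $c$. Let $D$ be a $c$-balanced clique above $e$.
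  Then $x$ can be replaced by a copy of $D$ so that each new tuple forms with each $y\in K\setminus\{x\}$ a clean pair of the same type as $x$ did.
  If $K$ is $c$-balanced, then so is the new clique.
\end{LEM}
\begin{proof}
  The entries $x_e$ and $x_c$ belong to no other member of $K$. Choose small intervals around them that contain no other entries of $K$.
  Move $D$ by an increasing map which takes its first $e$ common entries to $x_0,\ldots,x_{e-1}$, its entries with index in $[e,c)$ into the
  interval around $x_e$, and its remaining entries into the interval around $x_c$. This is possible because $D$ is $c$-balanced.
  No entry of $y$ lies between $x_e$ and $x_{c-1}$ (when $e<c$), or between $x_c$ and $x_{n-1}$. So the types are as claimed.
  The last statement is clear from the construction.
\end{proof}

In particular, taking $c=e$, a tuple whose splits and cuts are all at most $e$ can be replaced by $f(e)$ tuples.
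Since a replacement does not change the splits and cuts of the other members, replacements can be made one after another.
Applying this to both members of a pair whose type belongs to $\calR$ and has support in $\{e,e+1,e+2,e+3\}$, we get
\begin{equation}\label{eq.double}
  f(e)\ge2f(e+3)\ \text{ for } e+3<n,\qquad\text{whence}\qquad f(e)\ge2^{\lfloor(n-1-e)/3\rfloor}.
\end{equation}

\begin{COR}\label{cor.product}
  $F(m+n)\ge F(m+1)\,F(n)$ for all $m\ge0$ and $n\ge1$.
\end{COR}
\begin{proof}
  Take an admissible family for tuples of length $m+n$. Its types with support in $\{0,\ldots,m\}$ form a covering family for tuples of
  length $m+1$, which has a clique of size $F(m+1)$. Extend each member to length $m+n$ by entries very close to its last one.
  This does not change the splits or the cuts. Now replace each member by $f(m)\ge F(n)$ tuples.
\end{proof}

The next lemma says that avoiding the types $E(e,c)$ has a price, and that not avoiding them produces large balanced cliques.

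\begin{LEM}\label{lem.balanced}
  Let $3\le c<n$ and $L=\lfloor c/3\rfloor$. Then at least one of the following holds:

  $(i)$ $f(0)\ge2^{L-1}\big(f(3L-1)+f(c)\big)$;

  $(ii)$ $E(0,c)\in\calR$, and there is a $c$-balanced clique above $3$ of size $2^{L-1}f(c)$.
\end{LEM}
\begin{proof}
  Assume that $(i)$ fails. For $j=L,L-1,\ldots,0$ we construct a $c$-balanced clique $K_j$ above $3j$ of size $2^{L-j}f(c)$.
  For $K_L$ take a largest clique above $c$.

  Suppose that $K_j$ has been constructed, $j\ge1$, and put $e=3j-3$. Apply Lemma~\ref{lem.nine} to $e<e+1<e+2<c$ and take a pair of the
  type it provides. If this type is not $E(e,c)$, then one member of the pair has all its cuts at most $e+2$.
  Replace it by $f(e+2)$ tuples, and replace the other member by $K_j$. Using~\eqref{eq.double} we get
  $$
    f(0)\ge2^{j-1}f(e)\ge2^{j-1}\big(f(3j-1)+2^{L-j}f(c)\big)\ge2^{L-1}\big(f(3L-1)+f(c)\big),
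  $$
  contrary to the assumption. So $E(e,c)\in\calR$, and we obtain $K_{j-1}$ by replacing both members of the pair by $K_j$.
  The clique $K_1$ and the step $j=1$ give $(ii)$.
\end{proof}

\section{Finding triangles}\label{sec.triangles}

We shall use three explicit triples.

\begin{LEM}\label{lem.triples}
  There are tuples $x<y<z$ whose pairs have the types in any one row of the following table (all parameters are less than $n$):
  $$
  \begin{array}{c|c|c|c|l}
      & xy & yz & xz & \\ \hline
    (1) & E(0,h) & E(0,h) & B(0,g,h,i) & 1\le g<h<i,\ h\ge3\\
    (2) & C(0,3,h,i) & E(0,i) & C(0,1,h,i) & 3<h<i\\
    (3) & A(0,3,i,j) & A(0,3,h,i) & A(0,3,h,j) & 3<h<i<j
  \end{array}
  $$
\end{LEM}
\begin{proof}
  The triples are described by the following words (for $g=1$ the term $z^g$ adds no entries):
  \begin{align*}
    (1)&\quad x^2\,y^1\,x^h\,y^2\,z^1\,y^h\,z^g\,x^i\,z^h\,x^n\,y^n\,z^n,\\
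    (2)&\quad x^h\,y^2\,z^1\,y^3\,x^i\,y^i\,z^i\,x^n\,y^n\,z^n,\\
    (3)&\quad x^3\,y^3\,z^3\,x^j\,y^i\,z^h\,x^n\,y^n\,z^n.\qedhere
  \end{align*}
\end{proof}

\begin{LEM}\label{lem.short}
  If $e+4<n$, then at least one of the following inequalities holds:
  \begin{equation}\label{eq.short}
  \begin{gathered}
    f(e)\ge f(e+2)+f(e+3),\qquad f(e+1)\ge f(e+3)+f(e+4),\\
    f(e)\ge3f(e+4).
  \end{gathered}
  \end{equation}
\end{LEM}
\begin{proof}
  We may take $e=0$. If $E(0,3)\notin\calR$, Lemma~\ref{lem.nine} for $0<1<2<3$ gives a pair in which one member has cuts at most 2 and the
  other has cuts at most 3. Lemma~\ref{lem.replace} then yields the first inequality. In the same way, $E(1,4)\notin\calR$ yields the second.

  Assume that both types are in $\calR$, and apply Lemma~\ref{lem.nine} to $0<1<3<4$.
  If it provides $B(0,1,3,4)$, then row (1) of Lemma~\ref{lem.triples} is a triangle.
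  In each of the other eight types the split is at most 1 and one of the tuples has all its cuts in $\{1,4\}$.
  Replacing this tuple by a pair of type $E(1,4)$, which is 4-balanced and lies above 1, we again get a triangle.
  In both cases all the splits and cuts are at most 4, so $f(0)\ge3f(4)$.
\end{proof}

\begin{THM}\label{thm.core}
  Let $Z\subseteq\{4,\ldots,n-1\}$ have seven elements, let $q=f(\max Z)$ and let $t\ge1$.
  Assume that for each $c\in Z\cup\{3\}$ we have $E(0,c)\in\calR$ and there is a $c$-balanced clique $K_c$ above $3$ of size $t$. Then
  $$
    f(0)\ge\min\{\,2t+q,\ f(1)+q,\ f(2)+t\,\}.
  $$
\end{THM}
\begin{proof}
  Suppose that $f(0)$ is smaller than all three numbers. For $c\in Z\cup\{3\}$, replacing both members of a pair of type $E(0,c)$ by $K_c$
  gives a $c$-balanced clique $M_c$ of size $2t$.

  In all the pairs and triangles below the splits are at most 3 and the cuts lie in $\{1,2,3\}\cup Z$. So any member can be replaced by $q$ tuples.
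  Call a member \emph{heavy} if, over all the pairs containing it, at most one element of $Z$ occurs as its cut.
  A heavy member can be replaced by some $K_c$. Since $f(0)<2t+q$, it follows that
  \begin{equation}\label{eq.heavy}
    \text{no such triangle has two heavy members.}
  \end{equation}

  \medskip

  Claim 1. Let $h<i$ be in $Z$. Then $\calR$ contains $A(0,3,h,i)$, $A(0,1,h,i)$ or $(1;i\mid h)$.

  \medskip

  Proof. For $g\in\{1,3\}$ we go through the nine types for $0<g<h<i$.
  \begin{itemize}
  \item
    In each of the types $(0;h\mid g)$, $(0;i\mid g)$, $(0;i\mid h)$, $(0;g,h\mid i)$ and $(0;h,i\mid3)$, one of the tuples has a single cut
    $c$, and $c\in Z\cup\{3\}$. Replacing it by $M_c$, and the other tuple by $q$ tuples, would give $f(0)\ge2t+q$.
  \item
    The type $(0;h,i\mid1)$ would give $f(0)\ge f(1)+q$.
  \item
    For the type $(3;i\mid h)$, replacing the first tuple by $K_i$ and the second by $q$ tuples would give $f(3)\ge t+q$.
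    Then $f(0)\ge2t+2q$ by~\eqref{eq.double}.
  \item
    The type $B(0,g,h,i)$ would make row (1) of Lemma~\ref{lem.triples} a triangle in which $y$ and $z$ are heavy.
  \end{itemize}
  So $\calR$ contains one of $A(0,3,h,i)$, $C(0,3,h,i)$, and also one of $A(0,1,h,i)$, $(1;i\mid h)$, $C(0,1,h,i)$.
  It does not contain both $C(0,3,h,i)$ and $C(0,1,h,i)$, because $y$ and $z$ are heavy in row (2) of Lemma~\ref{lem.triples}.
  Claim~1 follows.

  \medskip

  Claim 2. Let $h<i<j$ be in $Z$. Then $\calR$ does not contain both $A(0,1,h,i)$ and $A(0,1,h,j)$, nor both $(1;i\mid h)$ and $(1;j\mid h)$.

  \medskip

  Proof. Apply Lemma~\ref{lem.nine} to $1<2<i<j$ and let $x<y$ be a pair of the type it provides.
  This type is not $(1;i\mid2)$ or $(1;j\mid2)$, since then we could replace $x$ by $t$ tuples and $y$ by $f(2)$ tuples.
  For each of the other seven types there is a rational $\theta$, not an entry of $x$ or $y$, below which $x$ has $p$ entries and $y$ has $p'$ entries,
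  where $p$ and $p'$ are as follows:
  $$
  \begin{array}{l|c}
    \text{type} & (p,p')\\ \hline
    (1;j\mid i),\ \ (2;j\mid i),\ \ (1;2,j\mid2,i),\ \ (1;i,j\mid2,i) & (j,i)\\
    (1;2,i\mid j) & (i,j)\\
    (1;i,j\mid2,j),\ \ (1;i,j\mid2) & (j,j)
  \end{array}
  $$
  For $(1;i,j\mid2)$ the point $\theta$ lies inside the last run of $y$. For the other types it comes just before the last two runs of the pair.
  In every case $y$ has no cut in $Z$ other than $p'$.

  We now add a tuple $z$. Place $z_1,\ldots,z_{h-1}$ very close to $\theta$, and $z_h,\ldots,z_{n-1}$ above all the entries of $x$ and $y$.
  If we put $z_0$ just above $x_0=y_0$, then $xz$ and $yz$ have types $A(0,1,h,p)$ and $A(0,1,h,p')$.
  If we put $z_0=x_0$, they have types $(1;p\mid h)$ and $(1;p'\mid h)$.
  In both triples $y$ and $z$ are heavy, so by~\eqref{eq.heavy} neither is a triangle. Claim~2 follows.

  \medskip

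  Call a pair $h<i$ from $Z$ \emph{good} if $A(0,3,h,i)\in\calR$. By the two claims, for each $h\in Z$ there are at most two $i>h$ in $Z$
  such that $h<i$ is not good. Let $h=\min Z$. At least four elements of $Z$ form a good pair with $h$. Let $i$ be the least of them.
  At least one of the others, say $j$, forms a good pair with $i$. Then row (3) of Lemma~\ref{lem.triples} is a triangle
  all of whose members are heavy. This contradicts~\eqref{eq.heavy}.
\end{proof}

\begin{COR}\label{cor.twelve}
  $F(12)\ge9$.
\end{COR}
\begin{proof}
  Let $n=12$ and $Z=\{4,\ldots,10\}$. For $3\le c\le10$ and $L=\lfloor c/3\rfloor$, \eqref{eq.double} gives
  $f(3L-1)\ge2^{4-L}$ and $f(c)\ge2^{3-L}$. If Lemma~\ref{lem.balanced}$(i)$ holds for one of these $c$, then $f(0)\ge12$.
  Otherwise Theorem~\ref{thm.core} applies with $t=4$. Since $q\ge1$ and $f(1)\ge f(2)\ge8$, it gives $f(0)\ge9$.
\end{proof}

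\begin{COR}\label{cor.long}
  If $e+24<n$, then at least one of the following inequalities holds:
  \begin{equation}\label{eq.long}
  \begin{gathered}
    f(e)\ge128\big(f(e+23)+f(e+24)\big),\qquad f(e)\ge257f(e+24),\\
    f(e)\ge f(e+1)+f(e+24).
  \end{gathered}
  \end{equation}
\end{COR}
\begin{proof}
  We may take $e=0$. Apply Lemma~\ref{lem.balanced} to $c=3,6,\ldots,24$. If $(i)$ holds for one of them, then~\eqref{eq.double} gives the first
  inequality. Otherwise, by~\eqref{eq.double} again, Theorem~\ref{thm.core} applies with $Z=\{6,9,\ldots,24\}$, $q=f(24)$ and $t=128f(24)$.
  It remains to note that $2t+q=257f(24)$ and $f(2)+t\ge128(f(23)+f(24))$.
\end{proof}

\section{The main result}\label{sec.main}

We first show that the inequalities~\eqref{eq.short} and~\eqref{eq.long} are incompatible with exact doubling.

\begin{LEM}\label{lem.gain}
  There is an $\ell\ge1$ such that $F(3\ell+1)>2^\ell$.
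\end{LEM}
\begin{proof}
  Suppose not. Then for each $\ell\ge1$ there is an admissible family for tuples of length $3\ell+1$ whose function $f_\ell$ satisfies $f_\ell(0)=2^\ell$.
  By~\eqref{eq.double} we have $f_\ell(3j)=2^{\ell-j}$ for all $j\le\ell$. Hence
  $$
    2^{-\lceil e/3\rceil}\le2^{-\ell}f_\ell(e)\le2^{-\lfloor e/3\rfloor}\qquad\text{for } e\le3\ell.
  $$
  Along some subsequence the functions $2^{-\ell}f_\ell$ converge pointwise to a function $g$ on $\omega$.
  It satisfies the same bounds, and $g(e)\ge2g(e+3)$. So for each $e$ the sequence $2^jg(e+3j)$, $j<\omega$, is non-increasing and has a
  positive limit $w(e)$. The function $w$ is non-increasing, and
  $$
    w(e)=2w(e+3)\qquad\text{for all } e.
  $$
  Each of the conditions~\eqref{eq.short} and~\eqref{eq.long} is a finite disjunction of non-strict homogeneous linear inequalities.
  The property of satisfying them at all levels is therefore preserved by shifts, by multiplication by positive constants and by pointwise limits.
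  So $w$ satisfies both conditions for every $e$.

  Suppose that $w(e+2)>w(e+3)$. Then $w(e+23)>w(e+24)$. As $w(e)=256w(e+24)$, the first two inequalities in~\eqref{eq.long} fail.
  The third gives $w(e)>w(e+1)$, that is, $w(e+3)>w(e+4)$.
  Since $w(e+2)>w(e+3)$ does hold for some $e$, it holds for all larger $e$. As $w(e)=2w(e+3)$, the function $w$ is strictly decreasing.

  But then the first two inequalities in~\eqref{eq.short} fail for every $e$, so
  $w(e)\ge3w(e+4)=\frac32w(e+1)$. This gives $w(0)\ge\frac{27}{8}w(3)$, contradicting $w(0)=2w(3)>0$.
\end{proof}

\begin{THM}\label{thm.MAIN}
  $(a)$ $\omega^{3\ell+3}\longrightarrow(\omega^4,9\cdot2^{\ell-3})^2$ for all $3\le\ell<\omega$.
  In particular, $\omega^{12}\longrightarrow(\omega^4,9)^2$.

  $(b)$ There is a real number $\gamma$ with $2\le\gamma<3$ such that $R(\omega^4,k)=\omega^{e(k)}$, where
  $e(k)=(\gamma+o(1))\log_2k$. In particular, \eqref{eq.formula} holds for only finitely many $k$.
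\end{THM}
\begin{proof}
  $(a)$ By~\eqref{eq.double} we have $F(n+3)\ge2F(n)$. Now use Corollary~\ref{cor.twelve}.

  \bigskip

  $(b)$ By Corollary~\ref{cor.product} the sequence $F(m+1)$, $m\ge0$, is supermultiplicative. By Fekete's Lemma,
  $$
    \lambda=\lim_{n\to\infty}F(n)^{1/n}=\sup_{m\ge1}F(m+1)^{1/m}
  $$
  exists. Theorem~\ref{thm.two} gives $\lambda\le2^{1/2}$, and Lemma~\ref{lem.gain} gives $\lambda>2^{1/3}$.
  By~\eqref{eq.e} the statement holds with $\gamma=1/\log_2\lambda$.
\end{proof}

\section{Concluding remarks}\label{sec.conclusion}

Our results can be combined with the two small cases quoted in the introduction.
Nosal's relation $\omega^6\nto(\omega^4,3)^2$ and Theorem~\ref{thm.two} give $F(10)\le8$, so $R(\omega^4,9)$ is $\omega^{11}$ or $\omega^{12}$.
Darby's relation decides between the two. Since its proof is unpublished and we have not checked it, we state it as a hypothesis.
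It is used nowhere else in the paper.

\begin{COR}
  If $\omega^9\nto(\omega^4,5)^2$, as reported in~\cite{HL}, then $R(\omega^4,9)=\omega^{12}$, and
  $\omega^{3\ell+3}\longrightarrow(\omega^4,2^\ell+1)^2$ holds if and only if $\ell\ge3$.
\end{COR}
\begin{proof}
  The hypothesis says that $F(9)\le4$. Then $F(11)\le8$ by Theorem~\ref{thm.two}, and $F(6)\le2$ by~\eqref{eq.double}.
  Both claims now follow from Theorem~\ref{thm.MAIN}$(a)$.
\end{proof}

The value of $\gamma$ remains open. Each $F(n)$ can in principle be computed using Theorem~\ref{thm.reduction}, and
$\gamma=\inf_{m\ge3}m/\log_2F(m+1)$. However, our proof of Lemma~\ref{lem.gain} gives no explicit lower bound for $3-\gamma$.

\end{document}
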